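\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An Elementary Proof of Strict Quantization\\ for Solvable Symmetric Spaces}
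\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bieliavsky's theorem on the invariant WKB-quantization of elementary solvable symplectic symmetric spaces with midpoints. The endomorphisms which define such a space are closed under triple products, and this forces their eigenvalues to be real. The twisting map is then inverted by an explicit integral of rational functions, and the deformed product is a composition of integral kernels. The argument also shows that the ordinary Schwartz space is closed under the deformed product.
\end{abstract}

\section*{Introduction}

Weyl's quantization turns functions on a flat phase space into integral operators. Composition of these operators defines an associative deformation of the pointwise product, which is given by an oscillatory integral. The deformation is strict: two Schwartz functions have a Schwartz function as their product. Rieffel's deformation theory for actions of $\R^d$ is built on this formula \cite{R}.

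The {\sl WKB-quantization} program asks for a similar formula on a curved symplectic manifold, with a three-point kernel $a_\hbar e^{iS/\hbar}$ which respects the geometry. For symmetric spaces, Weinstein described the phase $S$ as the area of a triangle with prescribed midpoints \cite{W}. Bieliavsky found the amplitude, together with algebras $\cE_\hbar$ on which the product is defined, for all {\sl elementary solvable} symplectic symmetric spaces with a midpoint map \cite[Theorem 6.13]{Bi}. This is the theorem we prove.

The main difficulty is to show that a certain nonlinear map, the {\sl twisting map}, is a diffeomorphism with controlled growth. In \cite{Bi} the space is first embedded in a larger one which is stable under Jordan decomposition. A growth estimate follows from a study of weights and nilpotent parts, bijectivity from a covering argument, and the bounds on derivatives from three more lemmas and an induction (Propositions 4.7, 6.1 and 6.5 there). The product is then computed with distributions and expanded by stationary phase.

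We replace the analysis of the twisting map by one observation. The relevant space of matrices contains $a^3$ whenever it contains $a$. If $a$ had a non-real eigenvalue, a combination of $a$ and $a^3$ would have the eigenvalue $i\pi/2$, which midpoints forbid. Hence $\det(1+a^2)\geq1$, and the inverse of the twisting map can be written down, with all its estimates supplied by Cramer's rule. The rest of the proof needs only Fourier inversion and dominated convergence. We use no result of \cite{Bi}.

One clause of the original statement needs a correction. The definition of a WKB-quantization asks for algebras of smooth functions, but $\cE_\hbar$ can contain singular elements (Example~\ref{SING}). We prove all the other assertions for $\cE_\hbar$ itself. We also prove that the Schwartz space is a subalgebra, and this subalgebra satisfies the whole definition.

The spaces, the algebras $\cE_\hbar$ and the product formula are Bieliavsky's, and Lemma~\ref{CUBE} adapts the argument of his Lemma~6.7. His theorem is quoted and applied in \cite{BBM}, its method is carried to other groups in \cite{BM}, and the subject is surveyed in \cite{Bi26}. Voglaire showed, from a general theorem on exponential symmetric spaces, that the twisting map is a diffeomorphism exactly when there are no nonzero purely imaginary eigenvalues \cite[Example 2.18]{V}. The idea of reading such products as compositions of operators belongs to Unterberger's Fuchs calculus \cite{U} and to Bieliavsky and Gayral \cite{BG}, who work with induced representations and also use submultiplicative weights. Their theory of oscillatory integrals gives, on certain groups, stable Schwartz spaces in the variable $\sinh 2a$ and smooth dependence on $\hbar$ (see also \cite{BGS}). Writing a matrix function as an integral of resolvents is a standard device \cite{H}. To our knowledge, the reality of the spectrum and the resulting proof are new.

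The sections are the following.
\begin{enumerate}
\item[] {\bf \ref{WEYL} Weyl's product and WKB-quantizations}\\
We write Weyl's product in terms of kernels and recall the definition to be verified.
\item[] {\bf \ref{ESS} Elementary solvable spaces and their phase functions}\\
We set up coordinates, identify the twisting map and check that the phase is invariant.
\item[] {\bf \ref{INV} Inverting the twisting map}\\
We show that the spectrum is real and construct the inverse.
\item[] {\bf \ref{WKBQ} WKB-Quantization}\\
We prove the main result, Theorem~\ref{MAIN}.
\item[] {\bf \ref{TA} Topological algebras}\\
The same kernels give the invariant Hilbert and $C^*$-structures.
\item[] {\bf \ref{REM} Remarks on the function spaces}\\
We compare $\cE_\hbar$ with the Schwartz space.
\end{enumerate}

\section{Weyl's product and WKB-quantizations}\label{WEYL}

Let $\fa$ and $\fl$ be real vector spaces of dimension $n$ with a nondegenerate pairing. We use dual coordinates, so that $\pair{a}{l}=\sum a^jl_j$, and the corresponding Lebesgue measures. On $\fa\times\fl$ we set
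\[
\{u,v\}=\sum_j\left(\partial_{a^j}u\,\partial_{l_j}v-\partial_{l_j}u\,\partial_{a^j}v\right),
\qquad
\hat u(a,\alpha)=\int_\fl e^{-i\pair{\alpha}{l}}u(a,l)\,dl\quad(\alpha\in\fa).
\]
As usual, $\cD$, $\cS$ and $\cS'$ denote test functions, Schwartz functions and tempered distributions.

The space $\cS(\fa\times\fa)$ is an associative $*$-algebra under
\[
(K\circ K')(p,q)=\int_\fa K(p,r)K'(r,q)\,dr,\qquad K^*(p,q)=\overline{K(q,p)}.
\]
For $\hbar>0$, the formula
\begin{equation}\label{K0}
K^0_f(p,q)=(\pi\hbar)^{-n}\,\hat f\left(p+q,\tfrac2\hbar(p-q)\right)
\end{equation}
is a linear bijection from $\cS(\fa\times\fl)$ onto this algebra. {\bf Weyl's product} $\star^0_\hbar$ is the product which corresponds to $\circ$. (Configuration space has been rescaled by a factor of $2$.)

\begin{dfn}[{\cite[Definition 1.5]{Bi}}]\label{WKB}
Let $G$ be a group of affine symplectic transformations of a symplectic symmetric space $M$ of dimension $2n$. A {\bf $G$-invariant WKB-quantization} consists of associative $*$-algebras $(\cF_\hbar,*_\hbar)_{\hbar\geq0}$, a real smooth function $S$ on $M^3$, and a smooth family of positive smooth functions $a_\hbar$ on $M^3$, subject to four conditions.
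\begin{enumerate}
\item[(i)] One has $\cD(M)\subset\cF_0\subset\cF_\hbar\subset C^\infty(M)$, the involution is complex conjugation, and $\cF_0$ is a Poisson algebra for the pointwise product $*_0$.
\item[(ii)] The functions $S$ and $a_\hbar$ are $G$-invariant, and $(x,x)$ is a nondegenerate critical point of $S(x,\cdot,\cdot)$ for every $x$.
\item[(iii)] For $\hbar>0$ and $u,v\in\cD(M)$, with respect to the Liouville measure,
\[
u*_\hbar v(x)=\hbar^{-2n}\int_{M\times M}a_\hbar(x,y,z)\,e^{\frac i\hbar S(x,y,z)}\,u(y)v(z)\,dy\,dz .
\]
\item[(iv)] For $u,v\in\cD(M)$ supported near $x$, there is an asymptotic expansion
\[
u*_\hbar v(x)=u(x)v(x)+\tfrac\hbar i\,c_1(u,v)(x)+O(\hbar^2),
\]
where $c_1(u,v)-c_1(v,u)=2\{u,v\}$.
\end{enumerate}
\end{dfn}
The remainder in (iv) is printed as $o(\hbar^2)$ in \cite{Bi}. It has to be read as $O(\hbar^2)$, already for Weyl's product.

\section{Elementary solvable spaces and their phase functions}\label{ESS}

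A simply connected symplectic symmetric space $(M,\omega,s)$ is described by its {\bf exact triple} $(\fg,\sigma,\delta\xi)$. Here $\fg$ is the transvection algebra, centrally extended by a line $\R E$ with $\xi(E)\neq0$ if the symplectic cocycle is not exact. The involution $\sigma$ has eigenspaces $\mathfrak p$ and $\fk=[\mathfrak p,\mathfrak p]$. The linear form $\xi$ vanishes on $\mathfrak p$, and $\delta\xi=-\xi([\cdot,\cdot])$ is the symplectic form on $\mathfrak p$.

\begin{dfn}[{\cite[Definition 4.1]{Bi}}]
The space $M$ is {\bf elementary solvable} if $\fg=\fa\ltimes\fb$, where $\fa$ and $\fb$ are Abelian and stable under $\sigma$. A {\bf midpoint map} is a smooth map $x\mapsto\frac x2$ of $M$ such that $s_{\frac x2}(o)=x$, where $o$ is the base point.
\end{dfn}

In this case $\fk\subset[\fg,\fg]\subset\fb$. Hence $\fb=\fk\oplus\fl$ and $\mathfrak p=\fa\oplus\fl$, with $\fl=\fb\cap\mathfrak p$. We write $ab$ for $[a,b]$ when $a\in\fa$ and $b\in\fb$, and record three facts.
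\begin{enumerate}
\item[(A)] The elements of $\fa$ are commuting operators on $\fb$, which map $\fk$ into $\fl$ and $\fl$ into $\fk$.
\item[(B)] The pairing $\pair{a}{l}=\xi(al)$ between $\fa$ and $\fl$ is nondegenerate.
\item[(C)] If $k\in\fk$ satisfies $\fa k=0$ and $\xi(k)=0$, then $k=0$.
\end{enumerate}
Fact (B) holds because $\fa$ and $\fl$ are complementary isotropic subspaces of $\mathfrak p$. It allows us to regard $\fa$ as a subspace of ${\rm End}(\fb)$, with an operator norm $|\cdot|$. In (C) the element $k$ is central. Since the holonomy representation is faithful, $k$ is zero or a multiple of $E$, and $\xi(E)\neq0$.

We identify $\fa\times\fl$ with $M$ through $(a,l)\mapsto g\cdot o$, where $g=\exp(a)\exp(l)$. Then $\xi(g^{-1}dg)=\pair{da}{l}$, so $\omega=\sum dl_j\wedge da^j$ and the Liouville measure is $da\,dl$. The rule $s_{g\cdot o}(g'\cdot o)=g\,\sigma(g^{-1}g')\cdot o$ becomes
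\begin{equation}\label{SYM}
s_{(a,l)}(a',l')=\left(2a-a',\;2\cosh(a-a')\,l-l'\right).
\end{equation}
The transvection group $G$ is generated by products of two symmetries.

\begin{lem}\label{CUBE}
If $a,b,c\in\fa$, then the product of operators $abc$ lies in $\fa$.
\end{lem}
\Pf By (B), there is $d\in\fa$ such that $X=abc-d$ satisfies $\xi(X\fl)=0$. The operator $X$ commutes with $\fa$ and maps each of $\fk$, $\fl$ into the other. For $k\in\fk$ and $e\in\fa$ we have $\pair{e}{Xk}=\xi(Xek)=0$, so $X\fk=0$ by (B). For $l\in\fl$ we then have $\fa Xl=X\fa l=0$ and $\xi(Xl)=0$, so $Xl=0$ by (C). Thus $X=0$.
\EPf

In particular, $\sinh$ maps $\fa$ into itself. The {\bf twisting map} $\phi:\fa\to\fa$ of \cite{Bi}, which is defined by $\pair{\phi(a)}{l}=\xi(\sinh(a)l)$, is therefore just $\sinh$. Its differential at $a$ is $c\mapsto c\cosh a$. This is the transpose of $\cosh(a)|_\fl$, so the Jacobian is the even function
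\[
J(a)=\det\left(\cosh(a)|_\fl\right).
\]
For three points $x_j=(a_j,l_j)$, the {\bf phase} is
\begin{equation}\label{PHASE}
S(x_0,x_1,x_2)=\pair{\sinh(a_0-a_1)}{l_2}+\pair{\sinh(a_1-a_2)}{l_0}+\pair{\sinh(a_2-a_0)}{l_1}.
\end{equation}

\begin{prop}\label{GEOM}
The functions $S$ and $J(a_1-a_2)$ are invariant under all symmetries, and $(x_0,x_0)$ is a nondegenerate critical point of $S(x_0,\cdot,\cdot)$.
\end{prop}
\Pf By (\ref{SYM}), the symmetry $s_{(a,l)}$ changes the sign of each $a_i-a_j$. So it preserves $J(a_1-a_2)$, and it changes $S$ by $-\xi(Yl)$, where $Y$ is the cyclic sum of
\[
2\sinh(a_0-a_1)\cosh(a-a_2)=F_0-F_1,\qquad F_j=\sinh(a+2a_j-a_0-a_1-a_2).
\]
This sum is zero. Next, for $x_j=x_0+(\alpha_j,\lambda_j)$, $j=1,2$, the phase equals $\pair{\alpha_2}{\lambda_1}-\pair{\alpha_1}{\lambda_2}$ up to terms of order three. This quadratic form is nondegenerate.
\EPf

\section{Inverting the twisting map}\label{INV}

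From now on, $M$ is elementary solvable and has a midpoint map. We call a smooth map between vector spaces {\bf tempered} if it and each of its derivatives grow at most polynomially. Sums, products and compositions of tempered maps are tempered.

\begin{prop}\label{PSI}
The map $\sinh:\fa\to\fa$ is a diffeomorphism, and $J\geq1$. The inverse $\psi$ and the maps $e^{\pm\psi}:\fa\to{\rm End}(\fb)$ are tempered.
\end{prop}

The hypothesis on midpoints enters only through the next lemma.

\begin{lem}\label{REAL}
Every eigenvalue of every $a\in\fa$ is real.
\end{lem}
\Pf By (\ref{SYM}), $s_{(c,l)}(o)=(2c,2\cosh(c)l)$. Since every point of $M$ has this form, $\cosh(c)|_\fl$ is surjective, hence invertible, for all $c\in\fa$.

Suppose that $av=\lambda v$, with $v\in\fb\otimes\C$ and $\lambda=x+iy$, $y\neq0$. By Lemma~\ref{CUBE}, the operator $a^3-(x^2-3y^2)a$ lies in $\fa$. It multiplies $v$ by $2iy|\lambda|^2$, so a real multiple $c$ of it satisfies $cv=\frac{i\pi}2v$. Then $\cosh(c)v=0$. As $\cosh c$ preserves $\fk$ and $\fl$, the $\fl$-component of $v$ vanishes. Now $v$ lies in $\fk\otimes\C$ and its nonzero multiple $cv$ lies in $\fl\otimes\C$. Hence $v=0$.
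\EPf

\noindent{\em Proof of Proposition~\ref{PSI}}. By Lemma~\ref{REAL}, $J\geq1$ and $\det(1+b^2)\geq1$ for all $b\in\fa$. By Cramer's rule, $(1+b^2)^{-1}$ and each of its derivatives is a polynomial in $b$ divided by a power of $\det(1+b^2)$. So $b\mapsto(1+b^2)^{-1}$ is real analytic and tempered on $\fa$. The same is then true of the ${\rm End}(\fb)$-valued averages
\[
R(b)=\frac2\pi\int_0^{\pi/2}\left(1+b^2\sin^2\theta\right)^{-1}d\theta,
\qquad
\psi(b)=\int_0^1b\,R(tb)\,dt .
\]
For a real number $z$ in place of $b$, these integrals equal $(1+z^2)^{-1/2}$ and ${\rm arcsinh}\,z$. Expanding the geometric series, we see that for small $b$ the operators $R(b)$ and $\psi(b)$ are the Taylor series of these two functions evaluated at $b$. Therefore, for small $b\in\fa$,
\[
\psi(b)\in\fa,\qquad \sinh\psi(b)=b,\qquad \psi(\sinh b)=b,\qquad e^{\pm\psi(b)}=(1+b^2)R(b)\pm b,
\]
the first statement coming from Lemma~\ref{CUBE}. By analytic continuation these four statements, taken in turn, hold on all of $\fa$. They give the proposition.
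\EPf

\section{WKB-Quantization}\label{WKBQ}

We write $\cS=\cS(\fa\times\fl)$ and $\cD=\cD(M)$. For $\hbar>0$, let $\varphi_\hbar$ be the diffeomorphism $(a,\alpha)\mapsto(a,\frac2\hbar\sinh\frac\hbar2\alpha)$ of $\fa\times\fa$. If $f\in\cS$, then $\hat f\circ\varphi_\hbar^{-1}$ is smooth and bounded, so it is a tempered distribution.

\begin{dfn}[{\cite[6.9 and 6.11]{Bi}}]
The space $\cE_\hbar$ consists of all $u\in\cS'$ such that $\hat u=\hat f\circ\varphi_\hbar^{-1}$ for some $f\in\cS$. We write $f=T_\hbar u$, which defines a bijection $T_\hbar:\cE_\hbar\to\cS$, and set
\[
u\star_\hbar v=T_\hbar^{-1}\left(T_\hbar u\star^0_\hbar T_\hbar v\right).
\]
We also let $\cE_0$ be $\cS$ with the pointwise product.
\end{dfn}

Put $K_u=K^0_{T_\hbar u}$. By (\ref{K0}),
\begin{equation}\label{KER}
K_u(p,q)=(\pi\hbar)^{-n}\,\hat u\left(p+q,\tfrac2\hbar\sinh(p-q)\right).
\end{equation}
The map $u\mapsto K_u$ is a bijection from $\cE_\hbar$ onto $\cS(\fa\times\fa)$, and $K_{u\star_\hbar v}=K_u\circ K_v$ by definition. Since $\sinh$ is odd, $\cE_\hbar$ is stable under conjugation and $K_{\bar u}=K_u^*$. Thus $\cE_\hbar$ is an associative $*$-algebra.

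\begin{prop}\label{STAB}
The space $\cS$ is a $*$-subalgebra of $\cE_\hbar$.
\end{prop}
\Pf Set
\[
w(t)=1+|t|+|e^t|+|e^{-t}|,\qquad W(p,q)=(1+|p+q|)\,w(p-q).
\]
Call a smooth kernel {\sl rapid} if it and all its derivatives are $O(W^{-N})$ for every $N$. Rapid kernels are Schwartz functions. Proposition~\ref{PSI} gives constants $C,m$ such that
\[
1+|\sinh t|\leq w(t)\leq C(1+|\sinh t|)^m .
\]
Moreover, every derivative of $\sinh$ is $O(w)$, and $\psi$ is tempered. The chain rule, applied in both directions, shows that the right side of (\ref{KER}) is rapid if and only if $\hat u$ is a Schwartz function. So $\cS\subset\cE_\hbar$, and $\cS$ corresponds exactly to the rapid kernels.

It remains to compose two rapid kernels $K$ and $K'$. From $w(s+t)\leq w(s)w(t)$ and $1+|p+q|\leq(1+|p+r|)\,w(r-q)$ we get $W(p,q)\leq W(p,r)W(r,q)^2$. Also $1+|r|\leq W(p,r)$. Hence, for all $\mu,\nu,N$,
\begin{equation}\label{EST}
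\left|\partial_p^\mu K(p,r)\,\partial_q^\nu K'(r,q)\right|
\leq\frac{C}{W(p,r)^{N+n+1}\,W(r,q)^{2N}}
\leq\frac{C}{W(p,q)^{N}\,(1+|r|)^{n+1}} .
\end{equation}
Integration in $r$ shows that $K\circ K'$ is rapid.
\EPf

\begin{thm}\label{MAIN}
Let $M$ be an elementary solvable symplectic symmetric space of dimension $2n$ with a midpoint map, and let $G$ be its transvection group.
\begin{enumerate}
\item[(i)] For $\hbar>0$, $(\cE_\hbar,\star_\hbar)$ is an associative $*$-algebra under complex conjugation, and $\cS$ is a $*$-subalgebra.
\item[(ii)] For $u,v\in\cD$,
\begin{equation}\label{PROD}
u\star_\hbar v(x_0)=\frac1{(\pi\hbar)^{2n}}\int_{M\times M}e^{\frac{2i}\hbar S(x_0,x_1,x_2)}\,\det\left(\cosh(a_2-a_1)|_\fl\right)u(x_1)\,v(x_2)\,dx_1\,dx_2 .
\end{equation}
The amplitude is positive. Both the phase and the amplitude are invariant under all symmetries.
\item[(iii)] For $u,v\in\cS$ and $x\in M$, the function $\hbar\mapsto u\star_\hbar v(x)$ is smooth on $[0,\infty)$, and
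\[
u\star_\hbar v(x)=u(x)v(x)+\frac\hbar{2i}\{u,v\}(x)+O(\hbar^2).
\]
\end{enumerate}
Consequently the algebras $(\cS,\star_{2\hbar})$, with phase $S$ and amplitude $(2\pi)^{-2n}J(a_1-a_2)$, form a $G$-invariant WKB-quantization of $M$. The larger algebras $(\cE_{2\hbar},\star_{2\hbar})$ satisfy Definition~\ref{WKB} with $\cS'$ in place of $C^\infty(M)$.
\end{thm}

\Pf Item (i) has been proved above.

For (ii), let $u,v\in\cS$, so that $f=u\star_\hbar v$ lies in $\cS$. Fourier inversion, with the substitution $\alpha=\frac2\hbar\sinh t$, gives
\[
f(a_0,l_0)=\int_\fa e^{\frac{2i}\hbar\pair{\sinh t}{l_0}}\,K_f(p,q)\,J(t)\,dt,
\qquad p=\frac{a_0+t}2,\quad q=\frac{a_0-t}2 .
\]
Insert $K_f(p,q)=\int K_u(p,r)K_v(r,q)\,dr$. The double integral converges absolutely, by (\ref{EST}) and $J=O(w^n)$. Replace $(t,r)$ by $a_1=p+r$ and $a_2=r+q$. This substitution preserves the measure, and
\[
t=a_1-a_2,\qquad p-r=a_0-a_2,\qquad r-q=a_1-a_0 .
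\]
By (\ref{KER}), we obtain
\begin{multline}\label{HALF}
f(a_0,l_0)=\frac1{(\pi\hbar)^{2n}}\int e^{\frac{2i}\hbar\pair{\sinh(a_1-a_2)}{l_0}}\,J(a_1-a_2)\\
\times\hat u\left(a_1,\tfrac2\hbar\sinh(a_0-a_2)\right)\hat v\left(a_2,\tfrac2\hbar\sinh(a_1-a_0)\right)da_1\,da_2 .
\end{multline}
If $u,v\in\cD$, writing out the two Fourier transforms produces the other two terms of (\ref{PHASE}), and Fubini's theorem gives (\ref{PROD}). Positivity and invariance are in Propositions~\ref{PSI} and~\ref{GEOM}.

For (iii), put $\eps=\hbar/2$ and substitute $a_1=a_0+\psi(\eps\beta)$, $a_2=a_0-\psi(\eps\alpha)$ in (\ref{HALF}). The addition formula for $\sinh$ gives
\begin{equation}\label{TAYLOR}
f(a_0,l_0)=\frac1{(2\pi)^{2n}}\int m(\eps,\alpha,\beta)\,\hat u\left(a_0+\psi(\eps\beta),\alpha\right)\hat v\left(a_0-\psi(\eps\alpha),\beta\right)d\alpha\,d\beta,
\end{equation}
where
\[
m(\eps,\alpha,\beta)=e^{i\pair{\alpha\cosh\psi(\eps\beta)+\beta\cosh\psi(\eps\alpha)}{l_0}}\;J\left(\psi(\eps\alpha)+\psi(\eps\beta)\right)\det\psi'(\eps\alpha)\,\det\psi'(\eps\beta).
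\]
Since $J(a)$ is a polynomial in the entries of $e^{\pm a}$, Proposition~\ref{PSI} shows that $m$ is tempered on $\R\times\fa\times\fa$. The functions $\hat u$ and $\hat v$ are Schwartz. So for bounded $\eps$, each $\eps$-derivative of the integrand in (\ref{TAYLOR}) is $O((1+|\alpha|+|\beta|)^{-2n-1})$, and the integral is a smooth function of $\eps\in\R$.

Now $m$ is even in $\eps$, $m(0,\alpha,\beta)=e^{i\pair{\alpha+\beta}{l_0}}$, and $\psi'(0)$ is the identity. At $\eps=0$, the integral (\ref{TAYLOR}) therefore has the value $uv(x_0)$ and the derivative
\[
\frac1{(2\pi)^{2n}}\int e^{i\pair{\alpha+\beta}{l_0}}\sum_j\left(\beta^j\,\partial_{a^j}\hat u\;\hat v-\alpha^j\,\hat u\;\partial_{a^j}\hat v\right)d\alpha\,d\beta=\frac1i\{u,v\}(x_0),
\]
with $\hat u$ evaluated at $(a_0,\alpha)$ and $\hat v$ at $(a_0,\beta)$. This proves (iii).

Finally, $\cS$ is a Poisson algebra containing $\cD$. After $\hbar$ is replaced by $2\hbar$, items (i)--(iii) and Proposition~\ref{GEOM} are the conditions of Definition~\ref{WKB}, with $c_1(u,v)=\{u,v\}$.
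\EPf

\begin{rmk}{\rm
Formula (\ref{PROD}) is the formula of \cite[Theorem 6.13]{Bi}, where the powers of $\pi$ are absorbed in the measure. Our signs for the pairing and for Weyl's product are chosen to agree with it. The passage from $\hbar$ to $2\hbar$ reconciles its exponent $2iS/\hbar$ with the exponent $iS/\hbar$ of Definition~\ref{WKB}.
}\end{rmk}

\section{Topological algebras}\label{TA}

The kernels also give the invariant norms of \cite[Section 7]{Bi}. Fix $\hbar>0$, and let $\cH$ be the completion of $\cE_\hbar$ for the norm $\|T_\hbar u\|_{L^2}$. This norm is a constant multiple of $\|K_u\|_{L^2}$. So $\cH$ is the $*$-algebra of Hilbert--Schmidt operators on $L^2(\fa)$, and the operator norm makes it a pre-$C^*$-algebra.

\begin{prop}
The space $\cD$ is dense in $\cH$. The action of $G$ on $\cD$ extends to an action on $\cH$ by $*$-automorphisms which preserve both norms.
\end{prop}
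\Pf Rapid kernels include all test functions, so $\cS$ is dense in $\cH$. Since $J\geq1$, we have $\|T_\hbar u\|_{L^2}\leq\|u\|_{L^2}$ on $\cS$, so $\cD$ is dense as well.

Let $x=(a,l)$ and $u\in\cD$, and put $\chi(p)=e^{\frac{2i}\hbar\pair{\sinh(a-2p)}{l}}$. From (\ref{SYM}), (\ref{KER}) and the identity
\[
2\sinh(p-q)\cosh(a-p-q)=\sinh(a-2q)-\sinh(a-2p)
\]
we get $K_{u\circ s_x}(p,q)=\chi(p)\,K_u(a-p,a-q)\,\overline{\chi(q)}$. Thus $s_x$ acts as conjugation by the unitary operator $h\mapsto\chi\cdot h(a-\cdot)$ of $L^2(\fa)$.
\EPf

\section{Remarks on the function spaces}\label{REM}

The replacement of $C^\infty(M)$ by $\cS'$ in the last sentence of Theorem~\ref{MAIN} cannot be avoided.

\begin{ex}\label{SING}{\rm
Take the two-dimensional space of \cite[Example 3.5]{Bi}, where $\fa=\fl=\R$ and $\sinh$ is the usual function. Let $\hbar=2$ and $\hat u(a,\alpha)=e^{-a^2}(1+\alpha^2)^{-1/2}$. Then $K_u$ is a multiple of $e^{-(p+q)^2}/\cosh(p-q)$, so $u\in\cE_2$. But $u$ is given by Macdonald's function,
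\[
u(a,l)=\frac{e^{-a^2}}\pi\int_0^\infty e^{-|l|\cosh t}\,dt,
\]
which is unbounded near $l=0$. A dilation of $l$ gives such an example for each $\hbar>0$.
}\end{ex}

Section 8 of \cite{Bi} suggests that $\cS$ is not closed under $\star_\hbar$, and asks whether some reasonable Poisson algebra is stable under both the classical and the deformed products. The example confirms that $T_\hbar^{-1}$ need not preserve $\cS$. Nevertheless, by Proposition~\ref{STAB}, $\cS$ is stable under all these products, so it answers the question.

\begin{thebibliography}{99}

\bibitem{Bi} P. Bieliavsky, {\em Strict quantization of solvable symmetric spaces}, J. Symplectic Geom. {\bf 1} (2002), 269--320. Statements are numbered as in arXiv:math/0010004.

\bibitem{Bi26} P. Bieliavsky, {\em Symmetric spaces, non-formal star products and Drinfel'd twists}, arXiv:2601.10456.

\bibitem{BBM} P. Bieliavsky, P. Bonneau and Y. Maeda, {\em Universal deformation formulae, symplectic Lie groups and symmetric spaces}, Pacific J. Math. {\bf 230} (2007); arXiv:math/0308189.

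\bibitem{BG} P. Bieliavsky and V. Gayral, {\em Deformation quantization for actions of K\"ahlerian Lie groups}, Mem. Amer. Math. Soc. {\bf 236} (2015), no.~1115; arXiv:1109.3419.

\bibitem{BGS} P. Bieliavsky, A. de Goursac and F. Spinnler, {\em Non-formal deformation quantization and star-exponential of the Poincar\'e group}, arXiv:1311.2339.

\bibitem{BM} P. Bieliavsky and M. Massar, {\em Strict deformation quantization for actions of a class of symplectic Lie groups}, arXiv:math/0011144.

\bibitem{H} N. J. Higham, {\em Functions of Matrices: Theory and Computation}, SIAM, 2008.

\bibitem{R} M. A. Rieffel, {\em Deformation quantization for actions of $\R^d$}, Mem. Amer. Math. Soc. {\bf 106} (1993), no.~506.

\bibitem{U} A. Unterberger, {\em The calculus of pseudo-differential operators of Fuchs type}, Comm. Partial Differential Equations {\bf 9} (1984), 1179--1236.

\bibitem{V} Y. Voglaire, {\em Strongly exponential symmetric spaces}, Int. Math. Res. Not. (2014); arXiv:1303.5925.

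\bibitem{W} A. Weinstein, {\em Traces and triangles in symmetric symplectic spaces}, Contemp. Math. {\bf 179} (1994), 261--270.

\end{thebibliography}
\end{document}
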